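\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mo}{Mo}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[The mirror map for lattice polarized manifolds]{An elementary construction of the mirror map for lattice polarized holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

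\begin{abstract}
We give a short proof of Camere's mirror map theorem for lattice polarized irreducible holomorphic symplectic manifolds. The neighbourhood of the cusp is written down explicitly, and one inequality in a hyperbolic lattice replaces reduction theory. We also reprove her description of the moduli space of ample strictly polarized manifolds, and we show by an example that the monodromy group has to be taken up to sign.
\end{abstract}
\maketitle

\section{Introduction}

Mirror symmetry identifies the complex moduli of one family of manifolds, near a boundary point, with the complexified K\"ahler moduli of another family. For K3 surfaces polarized by a lattice $M$ this was made precise by Dolgachev \cite{Dol}, following work of Nikulin and Pinkham. A splitting $M^\perp=U(m)\oplus\check M$ selects a cusp, and the mirror family is the one polarized by $\check M$.

In \cite{Cam} Camere extends the construction to irreducible holomorphic symplectic manifolds. Her main result \cite[Theorem 4.4]{Cam} says that near the cusp the period map induces a multi-valued map to the complexified ample cone of a mirror manifold, and that its monodromy group is the stabilizer of this cone in the group of the cusp. The proof refers to \cite[\S6]{Dol}. It thus relies on the local structure of the Baily--Borel compactification \cite{BB}, which comes from reduction theory. The mirror manifolds are provided by \cite[Theorem 3.6]{Cam}, whose proof uses Markman's description of the fibres of the period map by K\"ahler-type chambers \cite[Proposition 5.14]{Mar}. The moduli spaces were later refined in \cite{Cam2}, again by means of these chambers, and for K3 surfaces in \cite{AE}.

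In this paper we prove both theorems without reduction theory and without the description of the fibres. Write the period domain as a tube $\check M_\IR+iC$ and consider
\[
\Omega=\{x+iy\mid y\in a+C\text{ for some }a\in\check M\cap C\}.
\]
This set is visibly invariant under the group of the cusp. On it, the isotropic vectors $\pm f$ defining the cusp have smaller period, in absolute value, than all other primitive isotropic vectors. Hence an isometry which identifies two points of $\Omega$ fixes the cusp, and the mirror map theorem follows. The global Torelli theorem is needed only for the result on moduli spaces.

The ideas have classical sources. Comparing periods of isotropic vectors imitates Siegel's distance to a cusp \cite[Ch.~III]{Sie}. Our estimate is an analogue of the inequality $|\det Z|\geq\det\im Z$ on the Siegel half-space, and a related computation occurs in \cite[\S6]{Bri}. Sets like $\Omega$ appear in the theory of cores of \cite[Ch.~II]{AMRT}. The existence of mirror manifolds is proved with the rotation argument of Amerik and Verbitsky \cite{AV}.

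Section \ref{prel} collects the background, Section \ref{mod} treats the moduli spaces and Section \ref{mir} the mirror map. One correction to \cite[Theorem 4.4]{Cam} is unavoidable: the group of the cusp must also account for the isometries sending $f$ to $-f$. In Section \ref{hilb} we give an example of $K3^{[2]}$-type in which the statement fails otherwise. Remark \ref{sharp} shows that our proof gives the uncorrected statement in every case in which it is true.

\section{Preliminary notions}\label{prel}

\subsection{Lattices and tube domains}

As in \cite{Cam}, our lattices are even and non-degenerate. Forms are extended $\IC$-bilinearly, and $x^2=(x,x)$.

In a real space of signature $(1,t)$ the set $\{x^2>0\}$ is the union of two opposite convex cones, the \emph{half cones}. If $C$ is one of them, then $(y,v)>0$ for $y\in C$ and $v\in\overline C\setminus\{0\}$. A \emph{chamber} for a set of vectors $\Sigma$ is a connected component of $\{x^2>0\}\setminus\bigcup_{\delta\in\Sigma}\delta^\perp$. Equivalently, it is a non-empty set obtained by prescribing a half cone and the strict sign of each $(x,\delta)$. In particular chambers are convex cones.

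For a lattice $N$ put $D(N)=\{[\omega]\in\IP(N_\IC)\mid\omega^2=0,\ (\omega,\bar\omega)>0\}$. A point $p=[\omega]$ determines the positive plane $P_p=\langle\re\omega,\im\omega\rangle$, and each positive plane comes from exactly two points, $p$ and $\bar p$.

Suppose that $N$ has signature $(2,r)$ with $r\geq1$. The group $O(N)$ then acts properly discontinuously on $D(N)$. Choose isotropic vectors $f,f'\in N_\IR$ with $(f,f')=1$, and let $V=\langle f,f'\rangle^\perp$. The isotropic vectors of $N_\IC$ having product $1$ with $f$ are the vectors
\[
\omega(z)=f'+z-\tfrac12z^2f,\qquad z\in V_\IC .
\]
They span $N_\IC$, even if $z$ is restricted to a non-empty open set, and
\begin{equation}\label{dist}
(\omega(z),\omega(u))=-\tfrac12(z-u)^2 .
\end{equation}
In particular $(\omega(z),\overline{\omega(z)})=2(\im z)^2$. No $p\in D(N)$ is orthogonal to $f$, because $P_p^\perp$ is negative definite. Hence $z\mapsto[\omega(z)]$ identifies each of the two conjugate components of $D(N)$ with a tube $V+iC$, where $C$ is a half cone of $V$ (compare \cite[\S4]{Dol}).

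\subsection{Irreducible holomorphic symplectic manifolds}

Fix a deformation type, with Beauville lattice $L$ of signature $(3,b_2-3)$. Let $\cM_L$ be the moduli space of marked pairs $(X,\phi)$, let $\cP:\cM_L\to D(L)$ be the period map, and let $\cK_X$ be the K\"ahler cone of $X$. For a connected component $\cM^0_L$ put $\Mo^2(L)=\phi\Mo^2(X)\phi^{-1}$, where $(X,\phi)\in\cM_L^0$ and $\Mo^2(X)$ is the monodromy group. Orientations of different positive three-spaces of $L_\IR$ are compared by orthogonal projection. We use the following standard facts.

\begin{teo}\label{facts}
Let $\cM_L^0$ be a connected component of $\cM_L$.
\begin{enumerate}
\item The map $\cP:\cM^0_L\to D(L)$ is a local isomorphism \cite[Th\'eor\`eme 5]{Bea} and is surjective \cite[Theorem 8.1]{Huy}.
\item A K\"ahler class extends continuously to K\"ahler classes on all small deformations. It remains K\"ahler on those small deformations on which it has type $(1,1)$ \cite[\S9.3.3]{Voi}.
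\item The orientation of $\phi(\re\omega_X,\im\omega_X,\kappa)$ is the same for all $(X,\phi)\in\cM_L^0$, all symplectic forms $\omega_X$ and all $\kappa\in\cK_X$. The group $\Mo^2(L)$ preserves $\cM_L^0$, hence also this orientation \cite[\S\S4, 7]{Mar}.
\item \emph{(Hyperk\"ahler rotation, \cite[\S1]{Huy}.)} Let $(Y,\psi)\in\cM_L^0$ have period $q$, let $\kappa\in\cK_Y$ and put $W=P_q\oplus\IR\psi(\kappa)$. For every non-zero $h\in W$ there is $(X,\phi)\in\cM_L^0$ with period plane $W\cap h^\perp$ and with $h\in\phi(\cK_X)$.
\item \emph{(Global Torelli theorem, \cite{Ver}, \cite[Theorem 1.3]{Mar}.)} Two points $(X,\phi)$ and $(Y,\psi)$ of $\cM^0_L$ with the same period coincide if $\phi(\cK_X)$ meets $\psi(\cK_Y)$.
\end{enumerate}
\end{teo}

\section{Moduli spaces of lattice polarized manifolds}\label{mod}

Let $j:M\subset L$ be a primitive sublattice of signature $(1,t)$, and put $N=M^\perp$ and $D_M=D(N)$. We keep the standing hypothesis \cite[Assumption 1]{Cam}.

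\begin{ass}\label{walls}
There is a set $\Delta\subset L$ such that, for every marked pair $(X,\phi)$ with period $p$, the cone $\phi(\cK_X)$ is a chamber of $P_p^\perp$ for $\Delta\cap P_p^\perp$.
\end{ass}

By a chamber of $M$ we mean a chamber of $M_\IR$ for $\Delta\cap M$. Fix one and call it $K(M)$. The points $(X,\phi)$ of $\cM_{M,j}=\cP^{-1}(D_M)$ are the \emph{$(M,j)$-polarized} pairs. Such a pair is \emph{strictly} polarized if $\phi(\Pic(X))=M$, that is, if its period is orthogonal to no non-zero vector of $N$. It is \emph{ample} if $\phi(\cK_X)$ meets $K(M)$. For a component $D_M^+$ of $D_M$ put
\[
D_M^\circ=D_M^+\setminus\bigcup_{\nu\in N\setminus\{0\}}\nu^\perp .
\]

\begin{lem}\label{conn}
The set $D_M^\circ$ is connected and dense in $D_M^+$.
\end{lem}
\begin{proof}
If $\rk N=2$ then $D_M^\circ=D_M^+$ is a point. Otherwise $D^+_M$ is a convex tube, from which we remove the zeros of the countably many non-zero polynomials $(\omega(z),\nu)$. Density follows from Baire's theorem. The complex line through two points of $D^\circ_M$ meets $D_M^\circ$ in a convex open subset of $\IC$ minus a countable set, and this is path connected.
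\end{proof}

\begin{lem}\label{ample}
\begin{enumerate}
\item If $(X,\phi)$ is strictly polarized and $\phi(\cK_X)\cap M_\IR$ is non-empty, then this set is a chamber of $M$.
\item Given $p\in D_M^\circ$ and a component $\cM_L^0$, there is an ample strictly polarized pair in $\cM^0_L$ with period $p$ or $\bar p$.
\end{enumerate}
In particular $K(M)=\phi(\cK_X)\cap M_\IR$ for every ample strictly polarized pair, and $K(M)$ is open.
\end{lem}
\begin{proof}
(1) Here $\Delta\cap P_p^\perp=\Delta\cap M$, where $p$ is the period. So the conditions defining $\phi(\cK_X)$ restrict on $M_\IR$ to conditions defining a chamber of $M$.

(2) We argue as in \cite{AV}. Take $h\in K(M)$ and put $W=P_p\oplus\IR h$. An element of $\Delta$ orthogonal to $W$ would lie in $M\cap h^\perp$, which is impossible. So the spaces $W\cap\delta^\perp$, for $\delta\in\Delta$, are countably many planes. Choose another plane $P_q\subset W$ and a pair $(Y,\psi)\in\cM^0_L$ with period $q$. By Assumption \ref{walls}, $\psi(\cK_Y)$ is a whole half cone, so it meets the positive line $W\cap P_q^\perp$. Theorem \ref{facts}(4), applied to $h$, gives the required pair.
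\end{proof}

By Theorem \ref{facts}(2), the ample pairs form an open subset of the manifold $\cM_{M,j}$. Let $\cM^a_{M,j}$ be a connected component of this subset, and let $\cM^{sa}_{M,j}$ be the set of its strictly polarized points. From now on $\cM^+_{M,j}$ and $\cM_L^0$ are the components of $\cM_{M,j}$ and $\cM_L$ containing $\cM^a_{M,j}$, and $D_M^+$ is the component containing its periods. Let $\Mo^2(M,j)\subset\Mo^2(L)$ be the pointwise stabilizer of $M$, and let $\Gamma=\Gamma_{M,j}$ be its image in $O(N)$. By Theorem \ref{facts}(3), $\Gamma$ preserves $D_M^+$.

The next statement contains \cite[Theorem 3.6 and Corollary 3.7]{Cam}.

\begin{teo}\label{moduli}
The set $\cM^{sa}_{M,j}$ is invariant under $\Mo^2(M,j)$, and $\cP$ maps it homeomorphically and equivariantly onto the connected dense subset $D_M^\circ$ of $D_M^+$. Thus $\cM^{sa}_{M,j}/\Mo^2(M,j)\cong D_M^\circ/\Gamma$. Every point of $\cM^{sa}_{M,j}$ is separated from every other point of $\cM^+_{M,j}$.
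\end{teo}
\begin{proof}
Let $S$ be the set of all ample strictly polarized pairs in $\cM^0_L$. It is invariant under $\Mo^2(M,j)$, and $\cP$ is equivariant. The orientation of $(\re\omega,\im\omega,h)$ is constant for $([\omega],h)\in D_M^+\times K(M)$, and it is reversed by conjugating $\omega$. So by Theorem \ref{facts}(3) every ample pair in $\cM^0_L$ has its period in $D_M^+$.

The map $\cP:S\to D_M^\circ$ is therefore surjective by Lemma \ref{ample}(2). It is injective by Theorem \ref{facts}(5), since $K(M)\subset\phi(\cK_X)$ on $S$. It is a local homeomorphism because ampleness is open. Hence it is a homeomorphism, and $S$ is connected. The open set $\cP(\cM^a_{M,j})$ meets $D^\circ_M$, so $S$ meets $\cM^a_{M,j}$, and therefore $S=\cM^{sa}_{M,j}$.

Finally fix $h\in K(M)$. For $\lambda\in(\Delta\cap M)\cup\{h\}$, the number $(\phi(\kappa),\lambda)$ never vanishes when $(X,\phi)\in\cM^+_{M,j}$ and $\kappa\in\cK_X$. Its sign is then constant by Theorem \ref{facts}(2), and evaluation on $S$ shows that it is the sign of $(h,\lambda)$. So every strictly polarized pair in $\cM^+_{M,j}$ is ample. Consequently a point of $S$ shares its period with no other point of $\cM^+_{M,j}$, and $\cP$ separates them.
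\end{proof}

\section{Mirror symmetry}\label{mir}

\subsection{A neighbourhood of the cusp}

Let $f\in N$ be $m$-admissible. This means that there is an orthogonal splitting $N=U(m)\oplus\check M$, where $U(m)$ has a basis of isotropic vectors $f,g$ with $(f,g)=m>0$. We use the coordinate $z$ of Section \ref{prel} with $f'=g/m$, so that
\[
D_M^+=\cH_f=V+iC,\qquad V=\check M_\IR .
\]

Let $F$ be the boundary point $[f]$. Its stabilizer in $\Gamma$ consists of the elements sending $f$ to $\pm f$. Since $-1$ acts trivially on $D_M^+$, this stabilizer acts through the group
\[
Z=\{\gamma\in\pm\Gamma\mid\gamma f=f\}.
\]
An element $\gamma\in Z$ induces an isometry $\bar\gamma$ of $\check M\cong f_N^\perp/\IZ f$. If $b_\gamma$ is the $V$-component of $\gamma f'$, then comparison of $V_\IC$-components gives
\begin{equation}\label{action}
\gamma\,\omega(z)=\omega(\bar\gamma z+b_\gamma).
\end{equation}
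So $\gamma$ acts on imaginary parts by $\bar\gamma$, and $\bar\gamma C=C$. The action of $Z$ is faithful, because the vectors $\omega(z)$ span $N_\IC$. Put
\[
B=\bigcup_{a\in\check M\cap C}(a+C),\qquad\Omega=V+iB .
\]
The set $\Omega$ is open and non-empty. It is stable under $Z$ and under translation by $V+iC$.

Suppose, as in \cite{Cam}, that $\Gamma$ is arithmetic. The Baily--Borel compactification is the quotient by $\Gamma$ of the union of $D_M^+$ and its rational boundary components, with the Satake topology. We need only the definition of this topology, in the form given in \cite[\S2]{Loo}. According to it, the basic open neighbourhoods of $F$ cut out on $D_M^+$ precisely the non-empty open sets that are stable under $Z\cap\Gamma$ and equal to their sum with $V+iC$. As $C+C=C$, our set $\Omega$ is cut out by such a neighbourhood $\tilde\cU^*$. The image $\cU$ of $\tilde\cU^*$ is an open neighbourhood of the cusp in $\overline{D_M^+/\Gamma}$.

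\begin{lem}\label{key}
If $z\in\Omega$, and $e\in N$ is isotropic and not a multiple of $f$, then $|(\omega(z),e)|>1$.
\end{lem}
\begin{proof}
Write $z=x+iy$ with $y\in a+C$ and $a\in\check M\cap C$. Put $c=(e,f)\in\IZ$.

If $c=0$, then $e=v+kf$ with $k\in\IZ$ and $v\in\check M$ isotropic and non-zero. Changing the sign of $e$, we may assume $v\in\overline C$. Then $\im(\omega(z),e)=(y,v)>(a,v)\geq1$.

If $c\neq0$, then $e=c\,\omega(u)$ with $u\in V$. Write $x-u=ty+w$ with $w\perp y$. Since $y^\perp$ is negative definite, $w^2=-s^2y^2$ for a real number $s$. By \eqref{dist},
\[
(\omega(z),e)=-c\,\frac{y^2}{2}\,(t+s+i)(t-s+i).
\]
The last two factors have absolute value at least $1$, and $y^2>a^2\geq2$.
\end{proof}

\begin{pro}\label{precise}
If $\gamma\in\pm\Gamma$ and $\gamma\Omega$ meets $\Omega$, then $\gamma\in\pm Z$.
\end{pro}
\begin{proof}
Let $\gamma\,\omega(z)=\lambda\,\omega(z')$ with $z,z'\in\Omega$ and $\lambda\in\IC^*$. Pairing with $f$ and with $\gamma f$ gives
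\[
\lambda=(\omega(z),\gamma^{-1}f),\qquad\lambda^{-1}=(\omega(z'),\gamma f).
\]
If $\gamma f\neq\pm f$, Lemma \ref{key} gives both $|\lambda|>1$ and $|\lambda^{-1}|>1$, which is absurd.
\end{proof}

\subsection{The mirror map}

Let $\check\jmath$ be the inclusion $\check M\subset N\subset L$, and fix a chamber $K=K(\check M)\subset C$. The \emph{mirror moduli space} is $\cM^+_{\check M,\check\jmath}$. In \cite[\S4.2]{Cam} it is introduced in the situation where $\check\jmath$ depends only on $f$ and $j$. We spell this out as follows.

\begin{ass}\label{indep}
The embeddings of $f_N^\perp/\IZ f$ in $L$ given by two choices of $g$ differ by an isometry of $L$.
\end{ass}

This is automatic for $m=1$, and so under the condition $(m,\det N)=1$ considered in \cite{Cam}. Indeed, a second choice of $g$ is then $\omega(v)$ with $v\in\check M$. The Eichler transvection
\[
x\mapsto x+(x,f)v-(x,v)f-\tfrac12v^2(x,f)f
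\]
is an isometry of $L$ which fixes $f$, sends $g$ to $\omega(v)$ and is trivial on $f_N^\perp/\IZ f$. Assumption \ref{indep} is used only in the next lemma.

\begin{lem}\label{perm}
For $\gamma\in Z$, the cone $\bar\gamma K$ is equal to $K$ or disjoint from $K$.
\end{lem}
\begin{proof}
The embedding given by $\gamma g$ is $\gamma\circ\check\jmath\circ\bar\gamma^{-1}$, so this equals $\tau\circ\check\jmath$ for some $\tau\in O(L)$. By definition of $\Gamma$, the isometry $\gamma$ extends to $L$. Then $\sigma=\tau^{-1}\gamma\in O(L)$ extends $\bar\gamma$. By Lemma \ref{ample}, $K=\phi'(\cK_{X'})\cap V$ for a strictly $(\check M,\check\jmath)$-polarized pair $(X',\phi')$. The same lemma, applied to $(X',\sigma\phi')$, shows that $\bar\gamma K$ is a chamber of $\check M$.
\end{proof}

Put
\[
\cH_f^+=V+iK,\qquad Z^+=\{\gamma\in Z\mid\bar\gamma K=K\},\qquad
\tilde\cU=\tilde\cU^*\cap\cH_f^+=V+i(B\cap K).
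\]

\begin{teo}\label{main}
\begin{enumerate}
\item The projection to $D_M^+/\Gamma$ induces an isomorphism $\alpha$ of $\tilde\cU/Z^+$ onto an open set $\cU_F\subset\cU$ whose closure contains the cusp.
\item The inverse of $\alpha$ defines a multi-valued holomorphic map $\cU_F\to\tilde\cU\subset\cH_f^+$, the \emph{mirror map}. Its monodromy group is $Z^+$.
\item The set $\cM^{sa}_{\check M,\check\jmath}$ is not empty. For each of its points $(X',\phi')$, the marking gives an identification
\[
\cH_f^+\cong\Pic(X')_\IR+i\big(\cK_{X'}\cap\Pic(X')_\IR\big).
\]
\end{enumerate}
\end{teo}
\begin{proof}
(1) The set $\tilde\cU$ is open and $Z^+$-invariant. If $\gamma\in\pm\Gamma$ and $\gamma\tilde\cU$ meets $\tilde\cU$, then $\gamma\in\pm Z$ by Proposition \ref{precise}, and hence $\gamma\in\pm Z^+$ by \eqref{action} and Lemma \ref{perm}. So $\Gamma\tilde\cU$ is the disjoint union of the translates of $\tilde\cU$, indexed by the cosets of $\pm Z^+$. Therefore $\tilde\cU/Z^+=\Gamma\tilde\cU/\Gamma$ as complex spaces.

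For $y\in K$ and any $a\in V$, the point $ty=a+t(y-a/t)$ lies in $a+C$ when $t\gg0$. So $ity$ eventually lies in $\tilde\cU$, and it tends to $F$.

(2) The same observation shows that any two of the convex sets $(a+C)\cap K$ meet. Hence $\tilde\cU$ is connected. The group $Z^+$ acts faithfully and properly discontinuously by affine maps. The points with non-trivial stabilizer thus form a locally finite union of proper complex affine subspaces, and their complement $\tilde\cU'\subset\tilde\cU$ is connected. So $\tilde\cU'\to\tilde\cU'/Z^+$ is a connected Galois covering with group $Z^+$. Its local sections are the branches of $\alpha^{-1}$, whose monodromy group is therefore $Z^+$.

(3) This follows from Lemmas \ref{conn} and \ref{ample}, applied to $\check M$.
\end{proof}

The mirror map is induced by the period map in the following explicit way. Among the markings of $X$ in a given $\Mo^2(M,j)$-orbit, take those $\phi$ whose period lies in $\tilde\cU$. The values of the mirror map at $X$ are the $V_\IC$-components of the vectors $\phi(\omega_X)/(\phi(\omega_X),f)$.

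\begin{rem}\label{sharp}
The tube in (3) is written $\Pic(X')+i\cK_{X'}$ in \cite{Cam}. The group $Z_{M,j}(f)^+$ of that paper is, literally, $Z^+\cap\Gamma$. It has index at most two in $Z^+$, and it equals $Z^+$ if $-1\in\Gamma$ or if no element of $\Gamma$ reverses $f$.

Neither the change of group nor Assumption \ref{indep} causes any loss. Let $\gamma\in Z$ be such that $\bar\gamma K$ meets $K$, and replace $\tilde\cU^*$ by an arbitrary neighbourhood of $F$. Take $y\in K\cap\bar\gamma^{-1}K$, a number $t\gg0$, and a point $z$ close to $ity$ with trivial stabilizer in $Z$. Then $z$ and $\gamma z$ lie in $\tilde\cU$ and have the same image in $D_M^+/\Gamma$. So if $\tilde\cU/(Z^+\cap\Gamma)$ injects into $D_M^+/\Gamma$, then $\gamma\in Z^+\cap\Gamma$. Thus the literal assertion of \cite{Cam} can hold only if $Z^+\subset\Gamma$ and the conclusion of Lemma \ref{perm} is true. In that case the proof of Theorem \ref{main} establishes it.
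\end{rem}

\section{The $K3^{[2]}$-type case}\label{hilb}

This section is not needed for the proofs above. Let $L=3U\oplus2E_8\oplus\langle-2\rangle$. Assumption \ref{walls} holds with $\Delta$ the set of vectors of square $-2$, together with those of square $-10$ and divisibility $2$; see \cite{BHT,Mon}. For a lattice $S$, let $\tilde O^+(S)$ be the group of isometries that are trivial on $A_S=S^*/S$ and preserve the orientation of maximal positive subspaces. Then $\Mo^2(L)=\tilde O^+(L)$ by \cite[\S9]{Mar}. The first assertion below is \cite[Theorem 5.1]{Cam}.

\begin{pro}
For fourfolds of $K3^{[2]}$-type, $\Gamma=\tilde O^+(N)$. Moreover, Theorem \ref{main} holds for every $m$ without Assumption \ref{indep}.
\end{pro}
\begin{proof}
We recall a standard argument (compare \cite[\S1.5]{Nik}). Let $S\subset L$ be a primitive sublattice and $\gamma\in O(S)$, and extend $\gamma$ to $\tilde\gamma\in O(L_\IQ)$ by the identity on $S^\perp$. The orthogonal projection $L^*\to S^*$ is surjective, so $(\tilde\gamma-1)L^*=(\gamma-1)S^*$. Hence $\gamma$ is trivial on $A_S$ if and only if $\tilde\gamma$ preserves $L$ and is trivial on $A_L$. For $S=N$ the conditions on orientations also correspond, and we get $\Gamma=\tilde O^+(N)$.

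An element $\gamma\in Z$ therefore acts on $A_N$ by a sign $\varepsilon$, so $\varepsilon\bar\gamma$ is trivial on $A_{\check M}$. Taking $S=\check M$, we see that $\bar\gamma$ extends to an isometry of $L$. This is all that the proof of Lemma \ref{perm} requires.
\end{proof}

{\bf An example with $Z^+\not\subset\Gamma$.} Embed $N=U\oplus\langle2\rangle\oplus\langle-6\rangle$ primitively in $3U\subset L$, with one summand in each copy of $U$. Let $M=N^\perp$, of signature $(1,18)$, and take a primitive isotropic $f$ in the first summand. Then $m=1$ and $\check M=\langle2\rangle\oplus\langle-6\rangle$.

The form $x^2-3y^2$ does not represent $-1$, by reduction modulo $3$. It does not represent $-5$ either, since $3$ is not a square modulo $5$ and so $5$ would divide both $x$ and $y$. Hence $\Delta\cap\check M$ is empty and $K=C$.

Let $\rho$ be the reflection of $N$ in a generator of $\langle-6\rangle$. It fixes $f$, preserves $C$, and acts as $-1\neq1$ on $A_N=\IZ/2\IZ\oplus\IZ/6\IZ$. Therefore $-\rho\in\Gamma$ and $\rho\in Z^+\setminus\Gamma$. By Theorem \ref{main}, the map $\tilde\cU/(Z^+\cap\Gamma)\to\cU_F$ has degree two. By Remark \ref{sharp}, no other neighbourhood of $F$ makes it injective.

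\begin{thebibliography}{99}
\bibitem{AE} V. Alexeev and P. Engel, \emph{On lattice-polarized K3 surfaces}, arXiv:2505.22557.
\bibitem{AV} E. Amerik and M. Verbitsky, \emph{Teichm\"uller space for hyperk\"ahler and symplectic structures}, J. Geom. Phys. \textbf{97} (2015), 44--50.
\bibitem{AMRT} A. Ash, D. Mumford, M. Rapoport and Y.-S. Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge University Press, 2010.
\bibitem{BB} W. L. Baily and A. Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966), 442--528.
\bibitem{BHT} A. Bayer, B. Hassett and Y. Tschinkel, \emph{Mori cones of holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 941--950.
\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.
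\bibitem{Bri} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008), 241--291.
\bibitem{Cam} C. Camere, \emph{Lattice polarized irreducible holomorphic symplectic manifolds}, arXiv:1312.3224. Statements are numbered as in the version of December 2013.
\bibitem{Cam2} C. Camere, \emph{Some remarks on moduli spaces of lattice polarized holomorphic symplectic manifolds}, arXiv:1512.02115.
\bibitem{Dol} I. Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. \textbf{81} (1996), 2599--2630.
\bibitem{Huy} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999), 63--113; erratum, \textbf{152} (2003), 209--212.
\bibitem{Loo} E. Looijenga, \emph{Compactifications defined by arrangements II: locally symmetric varieties of type IV}, Duke Math. J. \textbf{119} (2003), 527--588; arXiv:math/0201218.
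\bibitem{Mar} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, Complex and differential geometry, Springer Proc. Math. \textbf{8}, 2011, 257--322.
\bibitem{Mon} G. Mongardi, \emph{A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. \textbf{19} (2015), 583--591.
\bibitem{Nik} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.
\bibitem{Sie} C. L. Siegel, \emph{Lectures on advanced analytic number theory}, Tata Institute of Fundamental Research, Bombay, 1961.
\bibitem{Ver} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. \textbf{162} (2013), 2929--2986; erratum, \textbf{169} (2020).
\bibitem{Voi} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.
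\end{thebibliography}
\end{document}
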